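\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lz}{\mathbb{L}_0}
\newcommand{\Gz}{\mathbb{G}_0}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\rO}{\mathrel{O}}
\newcommand{\rOp}{\mathrel{O'}}
\newcommand{\rT}{\mathrel{T}}
\newcommand{\rE}[1]{\mathrel{E_{#1}}}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Borel orders of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Borel quasi-order has Borel order dimension at most two if and
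only if its graph of incomparable pairs has a Borel two-coloring. This property
is therefore coanalytic and has a single obstruction. We also characterize the
Borel quasi-orders of dimension two whose Borel dimension is greater than two.
In contrast, having Borel dimension at most $n$ is $\bS^1_2$-complete for every
finite $n \ge 3$, as is having finite Borel dimension.
\end{abstract}

\maketitle

\section{Introduction}

Borel analogs of the classical theorems on partial orders have been studied
since the work of Harrington, Marker, and Shelah \cite{HMS}; see, for example,
\cite{CMV, Kanovei, RX}. This paper concerns the Borel analog of the order
dimension of Dushnik and Miller \cite{DM}, whose finite theory is the subject of
the monograph \cite{Trotter}.

Recall that a \emph{quasi-order} is a pair $P = (X, \le)$, where $\le$ is a
reflexive and transitive relation on $X$. We write $x < y$ if $x \le y$ and
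$y \not\le x$. We write $x \sim y$ if $x$ and $y$ are \emph{comparable}, that
is, if $x \le y$ or $y \le x$, and $x \parallel y$ otherwise. An
\emph{extension} of $P$ is a quasi-order $\le'$ on $X$ that contains $\le$ and
satisfies $x \le' y \le' x \implies x \le y \le x$. A \emph{realizer} of $P$ is
a family of extensions $\le_i$ such that whenever $x \not\le y$, there is an $i$
with $y \le_i x$. Thus linear extensions form a realizer exactly when their
intersection is $\le$. The \emph{dimension} of $P$ is the least size of a
realizer. When $X$ is a standard Borel space and $\le$ is Borel, the \emph{Borel
dimension} $\dim_B(P)$, introduced by Raghavan and Xiao \cite{RX}, is the least
size of a realizer consisting of Borel extensions.

The \emph{graph of incomparable pairs} of $P$ is the graph $G_P$ on $X^2$ in
which $(x,y)$ and $(x',y')$ are adjacent if $x \parallel y$, $x' \parallel y'$,
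$x \le y'$, and $x' \le y$. No extension can reverse two adjacent pairs. Hence a
finite Borel realizer yields a Borel coloring of $G_P$, in which $(x,y)$
receives the least $i$ with $y \le_i x$. Writing $\chi_B$ for the Borel
chromatic number, we obtain
\begin{equation} \label{e:lower}
  \dim_B(P) \le n \implies \chi_B(G_P) \le n.
\end{equation}

Raghavan and Xiao identified $\dim_B(P)$ with a Borel dichromatic number, that
is, the least number of acyclic Borel sets needed to cover a certain digraph.
They used this to characterize the quasi-orders of uncountable Borel dimension,
through a generalization of the $\Gz$ dichotomy of Kechris, Solecki, and
Todor\v{c}evi\'c \cite{KST}. For graphs, the finite bounds are also understood.
Carroy, Miller, Schrittesser, and Vidny\'anszky \cite{CMSV} found a Borel graph
$\Lz$ that is the only obstruction to Borel two-colorability, whereas
Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} proved that Borel $n$-colorability
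is $\bS^1_2$-complete for finite $n \ge 3$. Matos-Wiederhold \cite{MW} recently
showed that having Borel dichromatic number at most two is already
$\bS^1_2$-complete, and asked whether this leads to complexity results for Borel
dimension \cite[Question Q3]{MW}.

We settle the complexity of Borel dimension at every finite bound. At the bound
two, it behaves differently from the dichromatic number:

\begin{theorem} \label{t:two}
Suppose that $P$ is a Borel quasi-order on a Polish space. Then exactly one of
the following holds:
\begin{enumerate}
  \item The Borel dimension of $P$ is at most two.
  \item The graph $\Lz$ admits a continuous homomorphism to $G_P$.
\end{enumerate}
In the first case, $P$ is the intersection of two Borel linear extensions. The
codes of the Borel quasi-orders of Borel dimension at most two form a $\bP^1_1$
set.
\end{theorem}

For finite orders, the fact that the dimension is at most two exactly when $G_P$
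is bipartite goes back to Cogis \cite{Cogis}; see also \cite{FT}. It is closely
related to a theorem of Ghouila-Houri \cite{GH} on transitive orientations,
whose Borel version is false (see \S\ref{s:problems}). A two-coloring of $G_P$
orients the incomparable pairs, but the orientation can contain cyclic
triangles, and the parts of $P$ that must then be reordered need not be Borel.
We first use Baire category to divide the triangles into countably many simple
families, and then remove all of them at once by a reflection argument.

The obstruction can also be found within $P$ itself. The \emph{components} of a
set $Y \subseteq X$ are the connected components of the restriction of $\sim$ to
$Y$. As usual, $\Ez$ denotes eventual equality on $2^\N$.

\begin{theorem} \label{t:components}
Suppose that $P$ is a Borel quasi-order on a Polish space $X$ whose finite
suborders have dimension at most two. Then the following are equivalent:
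\begin{enumerate}
  \item The Borel dimension of $P$ is at least three.
  \item There are a $\sigma$-compact set $Y \subseteq X$ and a continuous map
  $\pi \colon 2^\N \to Y$ such that $u \mathrel{\Ez} v$ if and only if $\pi(u)$
  and $\pi(v)$ lie in the same component of $Y$.
\end{enumerate}
\end{theorem}

An example is the order on $2^\N \times 2$ in which $(u,0) < (v,1)$ if and only
if $u \mathrel{\Ez} v$. Since (2) yields a perfect antichain, every
two-dimensional Borel quasi-order without perfect antichains has Borel dimension
two.

A partial order has \emph{height two} if it has no three-element chain. Even for
such orders, there are no similar theorems at larger bounds:

\begin{theorem} \label{t:hard}
Suppose that $3 \le n < \aleph_0$. Then the codes of the Borel partial orders of
height two and Borel dimension at most $n$ form a $\bS^1_2$-complete set. The
same holds for the Borel partial orders of height two and finite Borel
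dimension.
\end{theorem}

In particular, for finite $n \ge 3$, the condition $\dim_B(P) > n$ is not
$\bS^1_2$. It is therefore not equivalent to the existence of a Borel embedding
of one of countably many fixed Borel orders into $P$, or of a Borel homomorphism
from one of countably many fixed Borel graphs to $G_P$. The finite counterparts
of Theorem \ref{t:hard} are the NP-completeness theorems of Yannakakis
\cite{Yannakakis} and of Felsner, Musta\c{t}\u{a}, and Pergel \cite{FMP}. We use
a different reduction, which fixes three real coordinates for every point in
advance, so that a realizer only has to break ties.

The tools that we need are gathered in \S\ref{s:preliminaries}. Theorems
\ref{t:two}, \ref{t:components}, and \ref{t:hard} are proved in \S\ref{s:two},
\S\ref{s:components}, and \S\ref{s:hard}, respectively. Some remaining questions
appear in \S\ref{s:problems}.

\section{Preliminaries and basic facts} \label{s:preliminaries}

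Our descriptive set theory follows \cite{Kechris}. We code Borel sets using good
universal sets \cite[3H]{Moschovakis}, so that the members of a Borel family
indexed by $\N^\N$ have codes depending continuously on the index. A quasi-order
is coded as a relation on a Borel subset of $\N^\N$. We will use the known fact
that the codes of the Borel graphs with Borel two-colorings form a $\bP^1_1$ set
(see \cite{Thornton} and \cite[\S1]{GV}).

We write $\sigma(\bS^1_1)$ for the $\sigma$-algebra generated by the analytic
sets. Its members and their Borel preimages have the Baire property. For finite
$d$, a subset of $d^\N$ or $d^\N \times d^\N$ is a \emph{tail set} if it is
invariant under changing finitely many digits. Every meager set is contained in
a meager tail set, and every tail set with the Baire property is meager or
comeager \cite[8.47]{Kechris}. Two elements of $2^\N$ are \emph{neighbors} if
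they differ in exactly one digit.

\begin{claim} \label{c:category}
The following sets are meager if they have the Baire property:
\begin{enumerate}
  \item every asymmetric tail set $R \subseteq 2^\N \times 2^\N$;
  \item every subset of $2^\N$ that does not contain two neighbors.
\end{enumerate}
\end{claim}

\begin{proof}
If $R$ is not meager, then both $R$ and $R^{-1}$ are comeager, so they
intersect. A set that is comeager among the extensions of a word $s$ contains
both $s \cat 0 \cat r$ and $s \cat 1 \cat r$ for comeager many $r$.
\end{proof}

\textit{Two dichotomies.} Given $H \subseteq Z^d$, a set $B \subseteq Z$ is
\emph{$H$-independent} if $H \cap B^d = \emptyset$. For finite $d \ge 2$, fix
words $s_n \in d^n$ such that every word is extended by some $s_n$, and set
\[
  \Gz^d = \{ (s_n \cat k \cat r)_{k < d} \mid n \in \N,\ r \in d^\N \}.
\]
It is standard that the connected components of this hypergraph are the classes
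of eventual equality, and that $\Gz^d$-independent sets with the Baire property
are meager. The next theorem is from \cite{KST} when $d = 2$; for larger $d$,
see \cite{Lecomte}.

\begin{theorem} \label{t:G0}
Suppose that $Z$ is a standard Borel space and $H \subseteq Z^d$ is an analytic
set of non-constant tuples. Then either $Z$ is a union of countably many
$H$-independent Borel sets, or there is a Borel homomorphism from $\Gz^d$ to
$H$.
\end{theorem}

\begin{theorem}[\cite{CMSV}] \label{t:L0}
An analytic graph $G$ on a Polish space $Z$ has no Borel two-coloring if and
only if $\Lz$ admits a continuous homomorphism to $G$. In this case, there are
continuous maps $\phi_j \colon 2^\N \to Z$, for $j \in \N$, with the following
properties:
\begin{enumerate}
  \item The set $C_u = \{ \phi_j(u) \mid j \in \N \}$ induces a connected
  subgraph of $G$, and depends only on the $\Ez$-class of $u$.
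  \item If $u$ and $v$ are neighbors, then there is a walk of odd length from
  $\phi_0(u)$ to $\phi_0(v)$ within $C_u$.
\end{enumerate}
\end{theorem}

The second assertion comes from the description of $\Lz$ in \cite[\S2]{CMSV}.
Its vertices are triples $(n,k,r) \in \N \times \N \times 2^\N$, with $k$
bounded in terms of $n$. The component of $(0,0,u)$ consists of the vertices
$(n,k,t \cat u')$, where $t$ is a word and $u'$ is $u$ with its first $n + |t|$
digits deleted. If $u$ and $v$ are neighbors, then $(0,0,u)$ and $(0,0,v)$ are
at odd distance. The $\phi_j$ are the compositions of the homomorphism with the
countably many maps $u \mapsto (n,k,t \cat u')$.

\textit{Reflection.} A \emph{rule} on a set $Y$ is a set $R \subseteq Y^{k+1}$,
where $k \in \N$. A set $B \subseteq Y$ \emph{obeys} $R$ if $y_k \in B$ whenever
$(y_0, \dots, y_k) \in R$ and $y_0, \dots, y_{k-1} \in B$. The following
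application of reflection is well known.

\begin{claim} \label{c:reflection}
Fix finitely many analytic rules on a standard Borel space $Y$, and an analytic
set $F \subseteq Y$. If some set, not necessarily definable, obeys the rules and
is disjoint from $F$, then some Borel set does.
\end{claim}

\begin{proof}
Let $\overline{A}$ be the least superset of $A$ that obeys the rules. It is
analytic when $A$ is, and the property $\overline{A} \cap F = \emptyset$ is
$\bP^1_1$ on $\bS^1_1$. By assumption, $B_0 = \emptyset$ has this property.
Given a Borel set $B_n$ with the property, the first reflection theorem
\cite[\S35.C]{Kechris} yields a Borel set $B_{n+1} \supseteq \overline{B_n}$
with the property. The set $\bigcup_n B_n$ is as required.
\end{proof}

\textit{Orientations.} Fix a quasi-order $P = (X, \le)$, and set
$I = \{ (x,y) \mid x \parallel y \}$. A \emph{step} replaces one coordinate of a
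pair in $I$ with a comparable (possibly equal) point, in such a way that the
result is again in $I$. Let $\approx$ be the equivalence relation on $I$
generated by steps. An \emph{orientation} is a set $O \subseteq I$ that contains
exactly one of $(x,y)$ and $(y,x)$ whenever $x \parallel y$. It is
\emph{coherent} if it is a union of $\approx$-classes. A \emph{triangle} of $O$
is a triple $p = (p_0, p_1, p_2)$ with $p_0 \rO p_1 \rO p_2 \rO p_0$. The
indices of a triangle are read modulo three.

\begin{claim} \label{c:orientations}
\leavevmode
\begin{enumerate}
  \item If $\gamma$ is a two-coloring of $G_P$, then $I \cap \gamma^{-1}(0)$ is
  a coherent orientation.
  \item If $O$ is coherent and $x \rO y \rO z$, then $x \parallel z$.
  \item If $O$ is coherent and has no triangles, then ${\le} \cup O$ and
  ${\le} \cup O^{-1}$ are linear extensions whose intersection is $\le$.
  \item Suppose that $|M| \ge 2$ and the graph $\parallel$ is connected on $M$.
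  If $w$ is comparable to every point of $M$, then $w$ is strictly below all of
  $M$ or strictly above all of $M$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), note that each $(x,y) \in I$ is adjacent to $(y,x)$. If also
$(x,y') \in I$ and $y \le y'$, then $(x,y')$ is adjacent to $(y,x)$ too. So
$(x,y)$ and $(x,y')$ have the same color, as do their reversals.

For (2), if $x \sim z$, then $(y,z) \approx (y,x)$, so $y \rO x$, which is
absurd.

For (3), note that $O$ is transitive by (2). If $x \le y \rO z$, then
$z \not\le x$. So either $x \le z$, or $x \parallel z$, in which case $x \rO z$
by coherence. The case $x \rO y \le z$ is symmetric, and the same applies to
$O^{-1}$.

For (4), if $a \parallel b$ are in $M$ and $w \le a$, then $b \not\le w$, so
$w < b$. Dually, $a \le w$ implies $b < w$. Now use connectedness.
\end{proof}

\textit{Modules.} A \emph{module} is a non-empty set $M \subseteq X$ such that
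every point outside $M$ is comparable either to all of $M$ or to none of it. A
union of modules with a common point is a module, as is a non-empty union of
components of a module. Two sets \emph{overlap} if they intersect and neither
contains the other. A \emph{node} is a module that has at least two components
and overlaps no module. The components of a node are its \emph{cells}. The next
two claims belong to Gallai's decomposition theory \cite{Gallai}. We give proofs
that do not use finiteness.

\begin{claim} \label{c:modules}
\leavevmode
\begin{enumerate}
  \item Every module with at least two components is a union of cells of a
  single node.
  \item If a module $K$ meets a node $N$, then $K$ contains $N$, is contained in
  a cell of $N$, or is a union of cells of $N$.
  \item If two distinct nodes intersect, then one is contained in a cell of the
  other. In particular, if a cell $A$ of $N$ meets a cell $A'$ of $N'$, then
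  $A = A'$, $N \subseteq A'$, or $N' \subseteq A$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), let $M$ be the module. Let $N$ be the union of all modules
$M' \supseteq M$ such that no point of $M' \setminus M$ is comparable to a point
of $M$. Then $N$ is the largest such module, and the components of $M$ are
components of $N$. Suppose that a module $K$ overlaps $N$. By the maximality of
$N$, some point of $K \setminus N$ is comparable to a point of $M$, and hence to
all of $N$. Then every point of $N \setminus K$ is comparable to all of $K$. So
$N$ has only one component, a contradiction.

For (2), we can assume that $K \subseteq N$ and that $K$ meets two cells. If $K$
meets a cell $A$ without containing it, then some $a \in A \setminus K$ is
comparable to a point of $K$. So $a$ is comparable to all of $K$, including a
point of another cell, which is impossible.

For (3), suppose that $N' \subsetneq N$ are nodes and that $N'$ is not contained
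in a cell of $N$. By (2), it is a union of at least two cells. The union of one
of them with a cell outside $N'$ is a module that overlaps $N'$, a
contradiction.
\end{proof}

Given a coherent orientation $O$, let $T$ be the asymmetric relation
${<} \cup O$. We say that a point $w$ is \emph{uniform} on a set $M$ if
$\{w\} \times M \subseteq T$ or $M \times \{w\} \subseteq T$. For a triangle
$p$, let $A_i(p)$ be the component of $p_i$ in the set
\[
  S_i(p) = \{ w \mid p_{i-1} \rO w \rO p_{i+1} \}.
\]

\begin{claim} \label{c:triangles}
Suppose that $O$ is a coherent orientation.
\begin{enumerate}
  \item If $M$ is a node or a cell, then every $w \notin M$ is uniform on $M$.
  \item For every triangle $p$, the sets $A_0(p)$, $A_1(p)$, and $A_2(p)$ are
  distinct cells of a node $N(p)$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), suppose first that $M$ is a node. If $w$ is comparable to all of $M$,
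then Claim \ref{c:orientations}(4) applies. Otherwise, if $w$ is not uniform on
$M$, there are $x, y \in M$ for which the set
$K = \{ w' \notin M \mid x \rO w' \rO y \}$ is non-empty. No point of $K$ is
comparable to a point of $M$. Consider $v \notin M \cup K$ and $w' \in K$. If
$v$ is comparable to all of $M$, then $v \sim w'$, since otherwise
$(x,w') \approx (v,w') \approx (y,w')$. If $v$ is comparable to none of $M$,
then $v \parallel w'$, since otherwise coherence gives $v \in K$. So $M \cup K$
is a module. The union of $K$ with one cell of $M$ is then a module that
overlaps $M$, a contradiction.

If $M$ is a cell of a node $N$, then it remains only to consider
$w \in N \setminus M$. Such a point is comparable to none of $M$, so it is
uniform on $M$ by coherence and the connectedness of $M$.

For (2), write $S_i = S_i(p)$ and $S = S_0 \cup S_1 \cup S_2$. If $w \in S_i$
and $w' \in S_{i+1}$, then $w' \rO p_{i+2} \rO w$, so $w \parallel w'$. Hence
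the sets $A_i(p)$ are distinct components of $S$. By Claim \ref{c:modules}(1),
it suffices to show that $S$ is a module.

No point $v$ is comparable to exactly two vertices $q_j$ and $q_{j+1}$ of a
triangle $q$, as we would then have
$(q_{j+2}, q_j) \approx (q_{j+2}, v) \approx (q_{j+2}, q_{j+1})$. Moreover,
replacing $p_i$ with any point of $S_i$ yields a triangle. Now suppose that
$v \notin S$ is comparable to a point of $S_i$. It is comparable to at least one
of $p_{i-1}$ and $p_{i+1}$, since otherwise coherence gives $v \in S_i$. By the
two preceding observations, it is comparable to both, hence to all three
vertices of $p$, and hence to all of $S$.
\end{proof}

\section{A dichotomy for dimension two} \label{s:two}

Theorem \ref{t:two} will be a consequence of the following result.

\begin{theorem} \label{t:orientation}
If a Borel quasi-order has a coherent Borel orientation, then it has a coherent
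Borel orientation without triangles.
\end{theorem}

Fix a Borel quasi-order $P = (X, \le)$ and a coherent Borel orientation $O$, and
let $\Delta$ be the Borel set of its triangles. The relation $w \in A_i(p)$ is
analytic. So is the relation $N(q) \subseteq A_i(p)$, since Claim
\ref{c:modules}(3) shows that it is equivalent to $q_0, q_1 \in A_i(p)$.

The first lemma is a variant of the familiar argument that $2^\N / \Ez$ carries
no Borel linear order.

\begin{lemma} \label{l:coloring}
Suppose that $Z \subseteq \Delta$ is Borel, $d \ge 2$ is finite, and
$H \subseteq Z^d$ is an analytic set of non-constant tuples. Assume that for
every $w \in X$, there is a finite union $D_w$ of $H$-independent
$\sigma(\bS^1_1)$ sets such that $w$ is uniform on $\{ p^k_0 \mid k < d \}$
whenever $(p^k)_{k<d} \in H$ has no entry in $D_w$. Then $Z$ is a union of
countably many $H$-independent Borel sets.
\end{lemma}

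\begin{proof}
Otherwise, Theorem \ref{t:G0} yields a Borel homomorphism
$\phi \colon d^\N \to Z$ from $\Gz^d$ to $H$. Set $g(u) = \phi(u)_0$, and fix
$w \in X$. The set $\phi^{-1}(D_w)$ is meager, so it is disjoint from a comeager
tail set $\Omega$. Every hyperedge of $\Gz^d$ within $\Omega$ is contained in
one of the disjoint Borel sets $\{ v \mid w \rT g(v) \}$ and
$\{ v \mid g(v) \rT w \}$. These sets therefore partition $\Omega$ into two tail
sets, so one of them is comeager.

Set $R = \{ (u,v) \mid g(u) \rT g(v) \}$. Taking $w = g(u)$, we see that for
every $u$, one of the sections $R_u$ and $(R^{-1})_u$ is comeager. By symmetry,
we can assume that the Borel set $C = \{ u \mid R_u \text{ is comeager} \}$ is
not meager. By the Kuratowski--Ulam theorem, $C^2 \setminus R$ is meager, and
hence so is $C^2 \setminus R^{-1}$. Thus $R$ meets $R^{-1}$, contradicting the
asymmetry of $T$.
\end{proof}

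\begin{lemma} \label{l:cover}
There are Borel sets $Z_n \subseteq \Delta$, for $n \in \N$, such that every
triangle has a rotation in some $Z_n$, and $A_1(p) \cap A_0(q) = \emptyset$ for
all $n \in \N$ and $p, q \in Z_n$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:coloring} twice. First, let $H$ be the analytic set of
triples $(p,q,r) \in \Delta^3$ such that $N(q) \subseteq A_i(p)$ and
$N(r) \subseteq A_j(p)$ for some $i \ne j$. Given $w$, let $D_w$ be the analytic
set of triangles $p$ for which $w$ is not uniform on
$A_0(p) \cup A_1(p) \cup A_2(p)$. If $p \in D_w$, then $w \in N(p)$, by Claim
\ref{c:triangles}(1). Since $N(q) \cap N(r) = \emptyset$ for $(p,q,r) \in H$,
the set $D_w$ is $H$-independent. If $(p,q,r) \in H$ and $p \notin D_w$, then
$w$ is uniform on $\{ p_0, q_0, r_0 \}$. So $\Delta$ is a union of countably
many $H$-independent Borel sets.

For each such set $B$, the three analytic sets
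\[
  B_i = \{ p \in B \mid \exists q \in B \ N(q) \subseteq A_i(p) \}
\]
are pairwise disjoint. Partition $B$ into Borel sets $B_i' \supseteq B_i$, and
rotate the triangles in $B_i'$ so that the index $i$ becomes $2$. In this way,
we obtain countably many Borel sets $Z$, which together contain a rotation of
every triangle, such that
\begin{equation} \label{e:nesting}
  N(q) \not\subseteq A_0(p) \text{ and } N(q) \not\subseteq A_1(p)
  \quad \text{for all } p, q \in Z.
\end{equation}

Fix such a set $Z$, and let $H'$ be the analytic set of pairs $(p,q) \in Z^2$
for which $A_1(p)$ meets $A_0(q)$. By \eqref{e:nesting} and Claim
\ref{c:modules}(3), these pairs satisfy $A_1(p) = A_0(q)$. Fix $w \in X$. By
Claim \ref{c:triangles}(1), each cell $A$ has exactly one of three types:
$w \in A$, $\{w\} \times A \subseteq T$, or $A \times \{w\} \subseteq T$. For
distinct types $\tau_0$ and $\tau_1$, the set of $p \in Z$ such that $A_0(p)$
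has type $\tau_0$ and $A_1(p)$ has type $\tau_1$ is $H'$-independent and belongs
to $\sigma(\bS^1_1)$. Let $D_w$ now be the union of these six sets. If
$(p,q) \in H'$ and $p \notin D_w$, then the disjoint cells $A_0(p)$ and
$A_1(p) = A_0(q)$ have the same type, so $w$ is uniform on $\{ p_0, q_0 \}$.
Hence $Z$ is a union of countably many $H'$-independent Borel sets. Let
$(Z_n)_{n \in \N}$ enumerate all of the sets so obtained.
\end{proof}

Fix such a sequence. Informally, we would now like to move the cells $A_0(p)$,
for $p \in Z_n$, to the front of their nodes, giving priority to smaller $n$. As
cells and nodes need not be Borel, we replace them with Borel relations that
retain enough of their properties. We say that $z$ \emph{splits} $x$ and $y$ if
$z$ is comparable to exactly one of them, or $x \rO z \rO y$, or
$y \rO z \rO x$. A set is \emph{full} if it contains every point that splits two
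of its elements. Non-empty full sets are modules, and nodes and cells are full
by Claim \ref{c:triangles}(1).

\begin{lemma} \label{l:cuts}
There are Borel equivalence relations $E_n$ and Borel quasi-orders
${\preceq_n} \supseteq E_n$ on $X$, with strict parts $\prec_n$, such that the
following hold for all $m, n \in \N$:
\begin{enumerate}
  \item[(a)] If $x \preceq_n y$ and $z$ splits $x$ and $y$, then
  $x \preceq_n z$.
  \item[(b)] If $x \preceq_n y$ and $x \sim y$, then $y \preceq_n x$.
  \item[(c)] If $x \preceq_n y \preceq_m z$ and $(x,y) \notin E_n \cup E_m$,
  then $x \preceq_n z$.
  \item[(d)] If $p \in Z_n$, then $p_0 \prec_n p_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p, q \in Z_n$, the cells $A_0(p)$ and $A_0(q)$ are equal or disjoint.
Indeed, otherwise Claim \ref{c:modules}(3) gives, say,
$A_1(p) \subseteq N(p) \subseteq A_0(q)$, contrary to Lemma \ref{l:cover}. These
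cells, together with singletons, are therefore the classes of an equivalence
relation with the following properties:
\begin{itemize}
  \item every class is full;
  \item the class of $p_0$ contains $A_0(p)$, for all $p \in Z_n$;
  \item $p_1$ is not equivalent to $q_0$, for all $p, q \in Z_n$.
\end{itemize}
Being an equivalence relation with the first two properties amounts to obeying
finitely many analytic rules on $X^2$, and the third property amounts to
avoiding an analytic set. So Claim \ref{c:reflection} yields a Borel equivalence
relation $E_n$ with all three properties. Write $[x]_n$ for the $E_n$-class of
$x$. For $p \in Z_n$, the module $[p_0]_n$ contains $A_0(p)$ but not $p_1$, so
Claim \ref{c:modules}(2) shows that
\begin{equation} \label{e:cells}
  [p_0]_n \text{ is a union of cells of } N(p).
\end{equation}

By another application of Claim \ref{c:reflection}, this time on
$\N \times X^2$, it suffices to find quasi-orders ${\preceq_n} \supseteq E_n$
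satisfying (a)--(d), with no regard for their definability. Set
\[
  x \preceq_n y \iff x \rE{n} y \ \text{ or } \
  \exists p \in Z_n \ (x \rE{n} p_0 \text{ and } y \in N(p)).
\]
In the second case, $x \in N(p)$ by \eqref{e:cells}. Condition (a) holds because
$E_n$-classes and nodes are full. Condition (b) follows from \eqref{e:cells},
since comparable points of a node lie in the same cell. Condition (d) holds
because $p_1$ is not $E_n$-related to $q_0$ for any $q \in Z_n$.

To check (c), fix $p \in Z_n$ such that $x \rE{n} p_0$ and $y \in N(p)$. We must
show that $z \in N(p)$. The module $[y]_m$ meets $N(p)$ and omits $x$, so it is
a proper subset of $N(p)$. This settles the case that $y \rE{m} z$. Otherwise,
fix $q \in Z_m$ such that $y \rE{m} q_0$ and $z \in N(q)$. By \eqref{e:cells},
$y$ lies in a cell of $N(q)$ that is contained in $[y]_m$. This cell does not
contain $N(p)$, so $N(q) \subseteq N(p)$ by Claim \ref{c:modules}(3).

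Finally, suppose that $x \preceq_n y \preceq_n z$. If $x \rE{n} y$, then
$x \preceq_n z$ by definition. If not, then $x \preceq_n z$ by (c) with $m = n$.
So $\preceq_n$ is transitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orientation}]
We first check that each $\prec_n$ is a union of $\approx$-classes. Suppose that
$x \prec_n y$. Then $x \parallel y$ by (b). If $x' \sim x$ and
$x' \parallel y$, then $x \preceq_n x' \preceq_n x$ by (a) and (b), so
$x' \prec_n y$. If $y' \sim y$ and $y' \parallel x$, then $x \preceq_n y'$ by
(a). Moreover, $y' \preceq_n x$ would imply $y' \preceq_n y$, and hence
$y \preceq_n y' \preceq_n x$ by (b). So $x \prec_n y'$.

Set ${\prec_\infty} = O$. For $x \parallel y$, let $\nu(x,y)$ be the least
$n \in \N \cup \{\infty\}$ such that $x \prec_n y$ or $y \prec_n x$, and define
\[
  x \rOp y \iff x \prec_{\nu(x,y)} y.
\]
By the previous paragraph, $O'$ is a coherent Borel orientation.

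Suppose, towards a contradiction, that $x \rOp y \rOp z \rOp x$. After a
rotation, we can assume that $n = \nu(x,y)$ is at most
$m = \min \{ \nu(y,z), \nu(z,x) \}$. If $n = \infty$, then $(x,y,z)$ is a
triangle of $O$. It has a rotation in some $Z_k$, so $\nu$ is finite on one of
its sides by (d), which is impossible. Hence $n < \infty$.

We claim that $x \preceq_n z$. There are three cases.
\begin{itemize}
  \item If $m = \infty$, then $y \rO z \rO x$, so (a) applies.
  \item If $m = \nu(y,z) < \infty$, then $y \prec_m z$. We cannot have
  $x \rE{m} y$, as this would give $x \prec_m z$, and hence $x \rOp z$. So (c)
  applies.
  \item If $m = \nu(z,x) < \nu(y,z)$, then $z \prec_m x$. We can assume that
  $(z,x) \notin E_n$. Applying (c) to $z \preceq_m x \preceq_n y$, we obtain
  $z \preceq_m y$. Since $m < \nu(y,z)$, it follows that $y \preceq_m z$. As
  $z \prec_m x$, this rules out $x \rE{m} y$, so (c) applies to
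  $x \preceq_n y \preceq_m z$.
\end{itemize}
Now either $x \prec_n z$, or $z \preceq_n x \prec_n y$ and so $z \prec_n y$.
Since $n \le m$, this means that $x \rOp z$ or $z \rOp y$, the desired
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
If $\dim_B(P) \le 2$, then $\chi_B(G_P) \le 2$ by \eqref{e:lower}. If
$\chi_B(G_P) \le 2$, then $P$ is the intersection of two Borel linear
extensions, by Claim \ref{c:orientations}(1), Theorem \ref{t:orientation}, and
Claim \ref{c:orientations}(3). So the three conditions are equivalent, and the
dichotomy follows from Theorem \ref{t:L0}. For the last assertion, note that
coding a quasi-order is a $\bP^1_1$ condition, that a code for $G_P$ can be
obtained continuously from a code for $P$, and that Borel two-colorability is
$\bP^1_1$.
\end{proof}

\section{Non-smooth components} \label{s:components}

In this section, we prove Theorem \ref{t:components}. Suppose that the finite
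suborders of $P$ have dimension at most two, but that $\dim_B(P) > 2$. No
$\approx$-class is equal to its inverse, since a sequence of steps from $(x,y)$
to $(y,x)$ would lie in a finite suborder with no coherent orientation.

Let $F$ be the Borel graph on $X^2$ in which $e, f \in I$ are adjacent if the
reversal of $f$ is obtained from $e$ by a step. Adjacent pairs share a point,
and the first coordinate of each is comparable to the second coordinate of the
other. A Borel two-coloring of $F$ would give a coherent Borel orientation, so
there is none, by Theorem \ref{t:orientation} and Claim
\ref{c:orientations}(3). Fix maps $\phi_j$ and sets $C_u \subseteq I$ for $F$ as
in Theorem \ref{t:L0}.

Let $K_u$ be the $\approx$-class of $\phi_0(u)$, and set
$\hat K_u = K_u \cup K_u^{-1}$. Then $C_u \subseteq \hat K_u$, and
\begin{equation} \label{e:flip}
  K_v = K_u^{-1} \ne K_u \quad \text{whenever $u$ and $v$ are neighbors.}
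\end{equation}
Let $Y_u$ and $M_u$ be the sets of points that occur in the pairs of $C_u$ and
$K_u$, respectively. Both depend only on the $\Ez$-class of $u$. The set $Y_u$
is a countable subset of $M_u$ on which $\parallel$ is connected, and the
relations $e \in K_u$ and $w \in M_u$ are analytic.

\begin{lemma} \label{l:point}
For every $w \in X$, the set $D$ of all $u$ such that $w$ is comparable to some
but not all points of $Y_u$ is meager.
\end{lemma}

\begin{proof}
Suppose not. As $D$ is a Borel tail set, it is comeager. For each $u \in D$, the
connectedness of $C_u$ yields a pair in $C_u$ with exactly one coordinate
comparable to $w$. Letting $b_u \in Y_u$ be the other coordinate, we have
$(w,b_u) \in \hat K_u$. By \eqref{e:flip} and Claim \ref{c:category}(2), the set
of $u \in D$ for which $w$ occurs in $K_u$ only as a first coordinate is meager,
and the same holds for second coordinates. So there is a comeager set
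$\Omega \subseteq D$ such that $w$ occurs in both positions in $K_u$, for all
$u \in \Omega$. For the same reason, the analytic relations $K_u = K_v$ and
$K_u = K_v^{-1}$ have meager sections. Hence $\hat K_u$ and $\hat K_v$ are
disjoint for comeager many $(u,v) \in \Omega^2$.

Fix such a pair. Then $b_u \parallel b_v$, since otherwise
$(w,b_u) \approx (w,b_v)$. Exchanging $u$ and $v$ if necessary, assume that
$(b_u,b_v) \notin \hat K_u$. Let $K$ be the $\approx$-class of $(w,b_u)$. As in
the triangle lemma \cite[Chapter 5]{Golumbic}, we show that
\begin{equation} \label{e:triangle}
  (x,b_v) \approx (w,b_v) \text{ and } (y,b_v) \approx (b_u,b_v)
  \quad \text{for all } (x,y) \in K.
\end{equation}
This holds for $(x,y) = (w,b_u)$, so it is enough to see that it is preserved by
steps. If it holds for $(x,y)$, then neither $(x,b_v)$ nor $(b_v,y)$ is in $K$.
Consider a step from $(x,y)$ to $(x,y')$. If $y' \sim b_v$, then
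$(x,b_v) \approx (x,y') \in K$. So $y' \parallel b_v$, and therefore
$(y',b_v) \approx (y,b_v)$. A step in the first coordinate is handled in the
same way.

Since $w$ occurs in $K$ as a second coordinate, \eqref{e:triangle} gives
$(w,b_v) \approx (b_u,b_v)$, and therefore
$M_u \times \{b_v\} \subseteq \hat K_v$. It follows that $M_u \subseteq M_v$ and
$b_v \notin M_u$. Thus $(u,v)$ belongs to
\[
  R = \{ (u,v) \mid Y_u \subseteq M_v \text{ and } Y_v \not\subseteq M_u \}.
\]
We have shown that $R \cup R^{-1}$ is comeager. But $R$ is an asymmetric tail
set in $\sigma(\bS^1_1)$, contradicting Claim \ref{c:category}(1).
\end{proof}

\begin{lemma} \label{l:generic}
For comeager many $(u,v)$, we have $Y_u \times Y_v \subseteq I$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:point} and the Kuratowski--Ulam theorem, for comeager many
$(u,v)$, every point of either of the sets $Y_u$ and $Y_v$ is comparable to all
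or none of the other. For such $(u,v)$, either $Y_u \times Y_v \subseteq I$, or
all pairs in $Y_u \times Y_v$ are comparable. In the latter case, Claim
\ref{c:orientations}(4) shows that one of the two sets lies strictly below the
other. By Claim \ref{c:category}(1), this happens only on a meager set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:components}]
Assume (1), and keep the notation above. We use the usual construction of an
embedding of $\Ez$. Fix a decreasing sequence of symmetric dense open sets
$U_n \subseteq 2^\N \times 2^\N$ such that $Y_u \times Y_v \subseteq I$ for all
$(u,v) \in \bigcap_n U_n$. Recursively choose non-empty words $t_n^0$ and
$t_n^1$ of the same length $l_n$ such that
\[
  (s \cat t_n^0 \cat r, \ s' \cat t_n^1 \cat r') \in U_n
\]
for all words $s, s'$ of length $\sum_{i<n} l_i$ and all $r, r' \in 2^\N$. By
appending a digit, we can ensure that each $t_n^i$ has an even number of ones.
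Set $\rho(a) = t_0^{a(0)} \cat t_1^{a(1)} \cat \cdots$ for $a \in 2^\N$. Let
$\pi(a)$ be the first coordinate of $\phi_0(\rho(a))$, and let $Y$ be the
$\sigma$-compact set $\bigcup_a Y_{\rho(a)}$.

If $a \mathrel{\Ez} a'$, then $\rho(a)$ and $\rho(a')$ differ in a finite, even
number of digits. So $Y_{\rho(a)} = Y_{\rho(a')}$, and there is an $F$-walk of
even length from $\phi_0(\rho(a))$ to $\phi_0(\rho(a'))$ within $C_{\rho(a)}$.
Taking first and second coordinates alternately along this walk connects
$\pi(a)$ to $\pi(a')$ within $Y$. If $a$ and $a'$ are not $\Ez$-related, then
$(\rho(a),\rho(a')) \in \bigcap_n U_n$, so
$Y_{\rho(a)} \times Y_{\rho(a')} \subseteq I$. Consequently, distinct
$\Ez$-classes give rise to disjoint unions of components of $Y$, and (2)
follows.

Conversely, assume (2), and suppose that $\dim_B(P) \le 2$. Then there is a
coherent Borel orientation $O$. By coherence,
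$R = \{ (u,v) \notin \Ez \mid \pi(u) \rO \pi(v) \}$ is a tail set. It is Borel
and asymmetric, and $R \cup R^{-1}$ is the complement of $\Ez$, contradicting
Claim \ref{c:category}(1).
\end{proof}

\section{An antibasis result for higher dimensions} \label{s:hard}

The main ingredient of Theorem \ref{t:hard} is the following reduction.

\begin{proposition} \label{p:reduction}
Suppose that $3 \le n < \aleph_0$. To every Borel graph $H$ on a standard Borel
space $W$, one can assign a Borel partial order $P_n(H)$ of height two such
that:
\begin{enumerate}
  \item If $\dim_B(P_n(H)) \le n$, then $\chi_B(H) \le 3$.
  \item If $\chi_B(H) \le 3$, then $P_n(H)$ is the intersection of $n$ Borel
  linear orders.
\end{enumerate}
The assignment takes Borel families of graphs to Borel families of orders.
\end{proposition}

\begin{proof}
Set $V = W \times 3$. The \emph{clauses} are the elements of
$V^3 \times \{\pm 1\}$ of the forms
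\[
  ((x,0),(x,1),(x,2),1) \quad \text{and} \quad ((x,i),(x,i),(y,i),-1),
\]
where $x \in W$ in the first, and $(x,y) \in H$ and $i < 3$ in the second. A
\emph{solution} is a map $\sigma \colon V \to \{\pm 1\}$ such that for every
clause $(v_0,v_1,v_2,\eps)$, there is a $k$ with $\sigma(v_k) = \eps$. Reading
$\sigma(x,i) = 1$ as permission to give $x$ the color $i$, we see that there is
a Borel solution if and only if $\chi_B(H) \le 3$.

We begin with $n = 3$. The coordinates $z(k)$ of a point $z \in \R^3$ are
indexed modulo three. Identify $V$ with a Borel subset of the interval $(2,3)$,
fix a Borel injection $\theta \colon V^3 \times \{\pm 1\} \to (0,1/2)$, and
associate with each clause $c$ the point
\[
  u_c = (4 + \theta(c), \ 4 + \theta(c), \ 5 - 2\theta(c)) \in (4,5)^3.
\]
Each coordinate of $u_c$ determines $c$, and the coordinates sum to $13$. Let
$\Lambda$ be the slab of points $z$ with $0 \le z(0) + z(1) + z(2) \le 13$. The
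\emph{boxes} are the following sets, where $k < 3$, $v \in V$, and
$c = (v_0,v_1,v_2,\eps)$ is a clause:
\begin{align*}
  F_k &= \{ z \in [0,9]^3 \mid z(k) = 1 \}, \\
  L_{v,k} &= \{ z \in \Lambda \mid z(k-1) = z(k+1) = v \}, \\
  M_{c,k} &= \{ z \in \Lambda \mid z(k+\eps) = v_k, \
    z(k-\eps) = u_c(k-\eps) \}, \\
  R_{c,k} &= \{ z \in \Lambda \mid z(k-1) = u_c(k-1), \ z(k+1) = u_c(k+1) \}.
\end{align*}
The last three are \emph{segments of direction $k$}. Each box $B$ has a least
point $B^-$ and a greatest point $B^+$ in the coordinatewise order. For a
segment $B$ of direction $k$, we have $B^-(k) < 0$. We also have
$5 < B^+(k) < 9$, except that $R_{c,k}^+ = u_c$. Apart from this exception,
distinct boxes have distinct least points and distinct greatest points.

The elements of $P = P_3(H)$ are the \emph{lower points} $B^-$, and the
\emph{upper points}, which are the points $B^+$ together with a second copy
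$u_c'$ of each $u_c$. We set $x <_P y$ if $x$ is a lower point, $y$ is an upper
point, $x$ is coordinatewise at most $y$, and $(x,y)$ is not of the form
$(B^-,B^+)$. In particular, $R_{c,k}^-$ is below $u_c'$ but not below $u_c$.
This is a Borel partial order of height two.

Identify each box $B$ with the incomparable pair $(B^-,B^+)$. Two intersecting
boxes with distinct greatest points are adjacent in $G_P$. Moreover,
$(u_c,u_c')$ is adjacent to each $R_{c,k}$.

To prove (1), fix a Borel three-coloring $\gamma$ of $G_P$. The boxes $F_k$
pairwise intersect, so we can assume that $\gamma(F_k) = k$. Every segment of
direction $k$ meets $F_k$, so its color is $k \pm 1$. The three segments
$L_{v,k}$ meet at $(v,v,v)$, so they have distinct colors. Hence there is a
Borel map $\sigma \colon V \to \{\pm 1\}$ such that
$\gamma(L_{v,k}) = k + \sigma(v)$ for all $k$ and $v$. Suppose that
$c = (v_0,v_1,v_2,\eps)$ is a clause with $\sigma(v_k) = -\eps$ for all $k$. The
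segment $M_{c,k}$ meets $L_{v_k,k-\eps}$, whose color is $k - 2\eps = k + \eps$,
so $\gamma(M_{c,k}) = k - \eps$. It also meets $R_{c,k+\eps}$, because
$v_k < u_c(k+\eps)$, so $\gamma(R_{c,k+\eps}) = k$. As this holds for all $k$,
no color remains for $(u_c,u_c')$. So $\sigma$ is a solution.

To prove (2), fix a Borel solution $\sigma$. For $i < 3$, we define a Borel
linear extension $\le_i$ of $P$ by first comparing $i$th coordinates, and then
ordering the points of $P$ in each plane $z(i) = t$ as follows.
\begin{itemize}
  \item If $t = 1$, then the only points are $F_i^\pm$. Put $F_i^+$ first.

  \item If $t = v \in V$, then set $k = i - \sigma(v)$ and $l = i + \sigma(v)$.
  Order the points lexicographically by $(z(l),z(k))$. The two ends of each
  segment of direction $k$ in this plane are then consecutive, since no other
  point of $P$ lies on the same line. Interchange the ends of each such segment.

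  \item If $t = u_c(i)$, where $c = (v_0,v_1,v_2,\eps)$, then set
  $k = i + \eps$. The points in the plane are $u_c$, $u_c'$, $a = M_{c,k}^-$,
  $b = M_{c,k}^+$, $f = R_{c,k}^-$, and $f' = R_{c,k+\eps}^-$. The only
  relations among them are $a <_P u_c$, $f' <_P b$, and $a, f, f' <_P u_c'$. Let
  $j < 3$ be least such that $\sigma(v_j) = \eps$, and use the order
  \[
  \begin{array}{ll}
    a,\ u_c,\ f,\ f',\ b,\ u_c' & \text{if } k = j, \\
    f',\ b,\ a,\ u_c,\ f,\ u_c' & \text{if } k = j - \eps, \\
    f',\ b,\ a,\ f,\ u_c',\ u_c & \text{if } k = j + \eps.
  \end{array}
  \]

  \item In every other plane, use the lexicographic order.
\end{itemize}
Every box is reversed by one of these extensions. Indeed, $F_k$ is reversed by
$\le_k$, and $L_{v,k}$ by $\le_{k+\sigma(v)}$. For a clause $c$, with $j$ as
above, $M_{c,j}$ is reversed in the plane $z(j+\eps) = v_j$. The first displayed
order reverses $R_{c,j}$ and $R_{c,j+\eps}$, the second reverses $R_{c,j-\eps}$
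and $M_{c,j-\eps}$, and the third reverses $M_{c,j+\eps}$. Note also that $u_c$
and $u_c'$ appear in both orders.

Now suppose that $x \ne y$ and $x \le_i y$ for all $i < 3$. Then $x$ is
coordinatewise at most $y$, the pair $(x,y)$ is not a box, and $\{x,y\}$ is not
of the form $\{u_c,u_c'\}$. The points $B^-$ form an antichain in $\R^3$: those
of segments have sum $0$, a negative coordinate, and two coordinates above $2$,
while the $F_k^-$ are the unit vectors. The points $B^+$ also form an antichain:
those of segments have sum $13$ and lie in $(2,9)^3$, while the $F_k^+$ are the
permutations of $(1,9,9)$. Finally, no upper point is coordinatewise at most a
lower point. It follows that $x <_P y$, which proves (2).

For $n > 3$, we obtain $P_n(H)$ from $P$ by adding a lower point $e_c$ for each
clause $c$, as well as a lower point $\alpha_l$ and an upper point $\beta_l$ for
each $3 \le l < n$. We put $e_c$ below $u_c$, $\alpha_l$ below every upper point
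other than $\beta_l$, and $\beta_l$ above every lower point other than
$\alpha_l$.

The $n - 3$ pairs $(\alpha_l,\beta_l)$ are adjacent to one another, to all
boxes, and to all pairs $(e_c,u_c')$. So an $n$-coloring uses at most three
colors on the boxes and the pairs $(e_c,u_c')$. Since $(e_c,u_c')$ is adjacent
to each $R_{c,k}$, the proof of (1) goes through with this pair in place of
$(u_c,u_c')$.

For (2), modify $\le_0$, $\le_1$, and $\le_2$ by inserting each $e_c$
immediately before $u_c$, placing the $\alpha_l$ first, and placing the
$\beta_l$ last. For $3 \le l < n$, let $\le_l$ be a Borel linear order that
lists the points $e_c$, then the other lower points except $\alpha_l$, then
$\beta_l$, then $\alpha_l$, and then the other upper points. These are linear
extensions, and every incomparable pair involving some $\alpha_l$ or $\beta_l$
appears in both orders. The point $e_c$ precedes all of $P$ in $\le_3$. As $u_c$
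is maximal in $P$, every point of $P \setminus \{u_c\}$ and every other $e_{c'}$
precedes $e_c$ in one of the first three orders. So we have a realizer.

The construction is explicit, and neither $\theta$ nor the identification of $V$
depends on $H$, so it takes Borel families to Borel families.
\end{proof}

Together with \cite{TV}, this already yields the first assertion of Theorem
\ref{t:hard}. For the second, we need colorings with an additional property, so
we use the formulation of the method of \cite{TV} given by Bernshteyn and
K\'atay \cite{BK}.

Identify each element of $[\N]^\N$ with its increasing enumeration, and set
$S(x) = x \setminus \{\min x\}$. For a tree $U$ on $\N$, let $W_U$ be the set of
$x \in [\N]^\N$ that do not pointwise dominate any infinite branch of $U$. Let
$H_U$ be the graph on $[\N]^\N$ that joins $x$ and $S(x)$ whenever both are in
$W_U$. These graphs are acyclic and locally finite, and they form a Borel family
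\cite[Claim 4.3]{BK}. If $U$ is well-founded, then $H_U$ is the shift graph,
whose Borel chromatic number is infinite \cite{KST}. We need the following
special case of \cite[Theorem 3.1]{BK}. In the terminology used there, the
easier problem is to color $H_U$ with finitely many colors, as in
\cite[\S4]{BK}, and the harder problem is to produce one of the colorings
$\gamma_{U,b}$.

\begin{theorem}[\cite{BK}] \label{t:BK}
Suppose that a three-coloring $\gamma_{U,b}$ of $H_U$ is given for each tree $U$
and infinite branch $b$ of $U$, and that $(U,b,x) \mapsto \gamma_{U,b}(x)$ is
Borel. Then for every $\bS^1_2$ set $A \subseteq \N^\N$, there is a Borel family
of trees $U(a,r)$, for $a, r \in \N^\N$, such that the disjoint union $H^a$ over
$r$ of the graphs $H_{U(a,r)}$ satisfies the following:
\begin{enumerate}
  \item If $a \in A$, then $H^a$ has a Borel coloring whose restriction to each
  $H_{U(a,r)}$ is of the form $\gamma_{U(a,r),b}$.
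  \item If $a \notin A$, then $\chi_B(H^a)$ is infinite.
\end{enumerate}
\end{theorem}

The next lemma adapts the coloring of non-dominating sets due to Di Prisco and
Todor\v{c}evi\'c \cite{DPT}, using blocks with three points as in
\cite[\S3]{GV}.

\begin{lemma} \label{l:finite}
The colorings $\gamma_{U,b}$ can be chosen so that the union of any two color
classes induces a subgraph of $H_U$ with finite components.
\end{lemma}

\begin{proof}
Set $h(0) = 0$ and $h(k+1) = h(k) + b(2k) + b(2k+1) + 1$, and call the intervals
$[h(k),h(k+1))$ \emph{blocks}. If $x$ misses the first block and has at most two
points in each block, then $x(2k) \ge h(k+1)$ for all $k$, so $x$ dominates $b$
and $x \notin W_U$. Let $J$ be the set of $x$ that have exactly three points in
the first block that they meet. It follows that for every $x$, there is a least
$d(x) \in \N$ such that $S^{d(x)}(x)$ is in $J$ or outside $W_U$. Give $x$ the
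color $2$ if $d(x) = 0$, and the color $d(x) \bmod 2$ otherwise.

If $x \in J$, then $S(x), S^2(x) \notin J$. So this is a coloring of $H_U$, and
every forward orbit of $S$ contained in $W_U$ uses all three colors. As each
point has only finitely many iterated preimages under $S$, every infinite
connected subgraph of $H_U$ contains such an orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard}]
The sets in question are $\bS^1_2$, since it is $\bP^1_1$ to say that finitely
many codes describe a partial order of height two and a realizer of it. Fix a
$\bS^1_2$ set $A \subseteq \N^\N$, and let $H^a$ be the graphs on
$W = \N^\N \times [\N]^\N$ given by Theorem \ref{t:BK} and Lemma \ref{l:finite}.
By Proposition \ref{p:reduction}, we have
$a \in A \iff \dim_B(P_n(H^a)) \le n$, which proves the first assertion.

For the second, let $Q^a$ be the adjacency order of $H^a$ (see \cite{FT}), that
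is, the order on $W \times 2$ in which $(x,0) < (y,1)$ if and only if
$(x,y) \in H^a$. The map $x \mapsto ((x,0),(x,1))$ is a homomorphism from $H^a$
to $G_{Q^a}$. So if $a \notin A$, then $\dim_B(Q^a)$ is infinite, by
\eqref{e:lower}.

Suppose now that $a \in A$, and let $W'$ be the union of two color classes of
the coloring given by Theorem \ref{t:BK}. The components of $W' \times 2$ are
finite orders whose cover graphs are trees, so each is the intersection of three
linear orders, by a theorem of Trotter and Moore \cite{TM}. As the components
are the classes of a finite Borel equivalence relation, we can choose these
orders, as well as a linear order on the set of components, in a Borel fashion.
Concatenate the chosen orders, listing the components in increasing order twice
and in decreasing order once. This gives three Borel linear orders that realize
the suborder $W' \times 2$. Extend them to Borel linear extensions of $Q^a$ by
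placing $(W \setminus W') \times \{0\}$ first and
$(W \setminus W') \times \{1\}$ last. Any two points of $Q^a$ lie in one of the
three sets $W' \times 2$, so $\dim_B(Q^a) \le 9$.
\end{proof}

All of the realizers constructed in this section are linear. Theorem
\ref{t:hard} therefore remains true if Borel dimension is defined using only
Borel linear extensions.

\section{Open problems} \label{s:problems}

By Theorem \ref{t:two}, requiring the extensions to be linear makes no
difference in dimension two. We do not know what happens in the next dimension.

\begin{problem}
Is every Borel partial order of Borel dimension three the intersection of three
Borel linear orders?
\end{problem}

The proof of Theorem \ref{t:hard} shows that it is $\bS^1_2$-hard to distinguish
Borel dimension at most nine from infinite Borel dimension.

\begin{problem}
Can nine be replaced with three?
\end{problem}

Coherent orientations make sense for any graph, with non-adjacency in place of
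comparability. Ghouila-Houri's theorem \cite{GH} says that a graph with a
coherent orientation has a transitive one, and Theorem \ref{t:orientation} is
its Borel version for incomparability graphs of Borel quasi-orders. This does
not extend to all Borel graphs. Join $u, v \in 2^\N$ if $u \mathrel{\Ez} v$ and
$\sum_i (v(i) - u(i))$ is not divisible by three. The pairs for which the sum is
congruent to one form a coherent Borel orientation. On the other hand, each
$\Ez$-class induces a complete tripartite graph, so the sources of a transitive
Borel orientation would form an independent Borel set meeting every $\Ez$-class.
Such a set is not meager, contradicting Claim \ref{c:category}(2).

\begin{problem}
Which Borel graphs have transitive Borel orientations? Do their codes form a
$\bP^1_1$ set?
\end{problem}

\end{document}
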